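\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\begin{document}
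\title[Dimensions of non group-theoretical Hopf algebras]
{Dimensions of non group-theoretical semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all integers $n$ for which there is a semisimple Hopf algebra of dimension $n$ that is weakly group-theoretical but not group-theoretical. They are the multiples of four explicit families of numbers, the simplest of which are Nikshych's dimensions $4q^2$. In particular, there are non group-theoretical semisimple Hopf algebras of odd dimension. For $n=p^aq^b$ this decides, with no further hypothesis, whether every semisimple Hopf algebra of dimension $n$ is group-theoretical. The proof relates Hopf algebras to factorized groups acting on finite metric groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conventions}
The ground field $k$ is algebraically closed of characteristic $0$, and groups are finite. We write $o_m(q)$ for the multiplicative order of $q$ modulo $m$ and $v_p$ for the $p$-adic valuation. The number $1$ counts as a power of $2$. A fusion category is \emph{group-theoretical} if it is Morita equivalent to a pointed one, and \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one \cite{ENO1,ENO2}. We apply these terms to a semisimple Hopf algebra $H$ when they hold for $\Rep(H)$.

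\subsection{Main result}
Answering a question from \cite{ENO1}, D.~Nikshych \cite{Ni} constructed non group-theoretical semisimple Hopf algebras of dimension $4q^2$ for every odd prime $q$. S.~Gelaki, D.~Naidu, and D.~Nikshych \cite{GNN} extended his construction. Their examples are again equivariantizations of Tambara-Yamagami categories, so they have even dimension. In the other direction, a semisimple Hopf algebra is known to be group-theoretical if its dimension is a prime power \cite{DGNO1}, has the form $pq^2$ or $pqr$ \cite{ENO2,JL}, or is less than $36$ \cite{Na1}.

All semisimple Hopf algebras known so far are weakly group-theoretical. Within this class we determine exactly which dimensions occur.

\begin{theorem}\label{main}
A positive integer $n$ is the dimension of a semisimple Hopf algebra which is weakly group-theoretical but not group-theoretical if and only if $n$ is divisible by one of the following numbers. Here $p,q,r$ are primes and $p,r\neq q$.
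\begin{enumerate}
\item[(A)] $2pq^e$, where $e$ is the least even integer greater than $o_p(q)$. If $q=2$, we require $o_p(2)$ to be odd.
\item[(B)] $2^{f+1}pr$, where $p,r$ are odd, $v_2(o_p(2))\neq v_2(o_r(2))$, and $f=o_{pr}(2)$.
\item[(C)] $prq^{\ell+d+d'+1}$, where $p,r$ are odd and possibly equal, $o_p(q)=2d$, $o_r(q)=2d'$, $v_2(d)=v_2(d')$, and $\ell=\operatorname{lcm}(d,d')$.
\item[(D)] $prq^{2d'}$, where $p,r,d,d'$ are as in \textup{(C)}, $d$ divides $d'$, and $d$ is not a power of $2$.
\end{enumerate}
\end{theorem}

The dimensions of \cite{Ni} form the case $p=2$ of (A). Up to $1000$ the theorem gives the multiples of
\[
36,\quad 100,\quad 196,\quad 224,\quad 294,\quad 480,\quad 484,\quad 676.
\]
The least odd number it gives is $5625=3^2\cdot 5^4$. We know of no earlier examples of odd dimension.

Fusion categories of dimension $p^aq^b$ are weakly group-theoretical \cite[Theorem 1.6]{ENO2}. Reading off the numbers above that have two prime divisors, we therefore get an unconditional answer in this case. For distinct odd primes put
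\[
e(p,q)=\begin{cases}
\infty&\text{if $o_p(q)$ is odd},\\
3d+1&\text{if $o_p(q)=2d$ and $d$ is a power of $2$},\\
2d&\text{if $o_p(q)=2d$ and $d$ is not a power of $2$}.
\end{cases}
\]

\begin{corollary}
Let $p,q$ be distinct odd primes and $a,b\geq1$.
\begin{enumerate}
\item[(i)] A non group-theoretical semisimple Hopf algebra of dimension $2^aq^b$ exists if and only if $a,b\geq2$, or $o_q(2)$ is odd and $a\geq o_q(2)+2$.
\item[(ii)] One of dimension $p^aq^b$ exists if and only if $a\geq2$ and $b\geq e(p,q)$, or $b\geq2$ and $a\geq e(q,p)$.
\end{enumerate}
\end{corollary}

For instance, all semisimple Hopf algebras of dimension $2q^b$, $pq^b$, $p^2q^2$, $p^3q^3$, $3\cdot2^a$, or $3^a13^b$ are group-theoretical.

\begin{remark}
For general $n$ we do not remove the words ``weakly group-theoretical'' from the ``only if'' part of Theorem~\ref{main}. Whether every semisimple Hopf algebra has this property is an open problem \cite{ENO2}. A non group-theoretical example in any dimension outside our list would settle it in the negative.
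\end{remark}

The main tools are the extension theory of \cite{ENO3}, the criterion of \cite{GNN}, and S.~Natale's description of cores \cite{Na2}. Extension theory was used to produce non group-theoretical fusion categories by D.~Jordan and E.~Larson \cite{JL}. Our use of factorizations follows V.~Ostrik's description of fiber functors on group-theoretical categories \cite{O} and the theory of module categories over graded categories \cite{Ga1,MM}. See also \cite{GGM} for fiber functors on equivariantizations.

\subsection{Organization of the paper}
Section~\ref{prelim} collects facts about metric groups and fusion categories. In Section~\ref{dict} we pass between Hopf algebras and factorized groups $\Gamma=G_1G_2$ acting on metric groups, where each $G_i$ preserves a Lagrangian subgroup. The ``if'' part of Theorem~\ref{main} is proved in Section~\ref{construction}, and the ``only if'' part in Section~\ref{bounds}.

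\section{Preliminaries}\label{prelim}

\subsection{Metric groups}
A \emph{metric group} is an Abelian group $V$ with a quadratic form $Q:V\to k^\times$ whose bicharacter $\langle x,y\rangle=Q(x+y)Q(x)^{-1}Q(y)^{-1}$ is non-degenerate. A subgroup $I$ is \emph{isotropic} if $Q|_I=1$, and \emph{Lagrangian} if in addition $I=I^\perp$. If $V$ has a Lagrangian, then so does $I^\perp/I$ for each isotropic $I$. The Gauss sum $\tau(V)=\sum_xQ(x)$ is multiplicative in orthogonal sums and satisfies $\tau(V)^8=|V|^4$. It equals $\sqrt{|V|}$ if $V$ has a Lagrangian.

A quadratic space over $\F_q$ becomes a metric group after we fix a non-trivial character of $\F_q$. The Lagrangians of a hyperbolic space over a finite field fall into two \emph{families}: $L$ and $L'$ are in the same family if and only if $\dim L-\dim(L\cap L')$ is even. For $F=\F_{q^{2d}}$ we put
\[
\bar x=x^{q^d},\qquad F^+=\F_{q^d},\qquad Q_F(x)=\Tr_{F^+/\F_q}(x\bar x).
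\]
The form $Q_F$ has no Lagrangian.

Groups act on $V$ by isometries. If $|G|$ is prime to $|V|$, then $V=V^G\oplus[V,G]$ is an orthogonal sum, and invariant Lagrangians split accordingly. We call $V$ \emph{$G$-anisotropic} if it has no non-zero invariant isotropic subgroup. Recall that in any characteristic an absolutely simple module of a group of odd order has odd dimension, and is self-dual only if it is trivial.

\begin{lemma}\label{aniso}
Let $V$ be a $G$-anisotropic metric $q$-group.
\begin{enumerate}
\item[(i)] If $q$ is odd, then $V$ is an orthogonal sum of simple $\F_qG$-modules. If $|G|$ is also odd, the non-trivial summands are pairwise non-isomorphic.
\item[(ii)] If $q=2$, the non-trivial composition factors of $V$ are self-dual and have multiplicity one. If there are none, then $|V|\leq8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be a maximal invariant subgroup with $\langle I,I\rangle=1$. Then $Q|_I$ is an injective homomorphism to $\{\pm1\}$. So $|I|\leq2$, and $I=0$ for odd $q$. By maximality of $I$, the bicharacter is non-degenerate on every minimal submodule of $I^\perp/I$. Thus $I^\perp/I$ is an orthogonal sum of simple modules.

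Suppose two summands are isomorphic to $U$. Their bicharacters differ by an element $c$ of the field $\End_G(U)$ fixed by the adjoint involution $*$. If $c\lambda\lambda^*=-1$, the graph of $\lambda$ contradicts the maximality of $I$. This equation is solvable when $q=2$. It is also solvable when $*$ is non-trivial, which is the case if $|G|$ is odd and $U$ is non-trivial.
\end{proof}

\begin{lemma}\label{gauss}
Let $j\geq1$, and let $S$ be a solvable group of odd order prime to $q$ with $v_2(o_s(q))=j$ for all primes $s$ dividing $|S|$.
\begin{enumerate}
\item[(i)] Every non-trivial simple $\F_qS$-module is self-dual, and its dimension is an odd multiple of $2^j$.
\item[(ii)] If $S$ acts on a metric $q$-group $W$ with $W^S=0$, then $|W|=q^{2^j\kappa}$ for an integer $\kappa$, and $\tau(W)=(-1)^\kappa\sqrt{|W|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\zeta$ be a root of unity of order $|S|$. The order of the cyclic group $\Gal(\F_q(\zeta)/\F_q)$ has valuation $j$, and its involution inverts $\zeta$. This involution sends each absolutely simple module to its dual, so it fixes only the trivial one. The claim follows.

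(ii) A chief series $(S_i)$ of $S$ splits $W$ into the pieces $[W^{S_{i-1}},S_i]$. So we may assume that $S$ is a $p$-group. Let $o_p(q)=2d$. Counting orbits gives $|W|\equiv\tau(W)\equiv1\pmod p$. Hence $|W|=q^{2d\kappa'}$ with $\kappa'\equiv\kappa\pmod2$, and $\sqrt{|W|}\equiv(-1)^\kappa\pmod p$. The eighth root of unity $\tau(W)/\sqrt{|W|}$ is thus congruent to $(-1)^\kappa$ modulo $p$, and so is equal to it.
\end{proof}

\begin{definition}
A group $G$ acting on a metric $q$-group $V$ is \emph{obstructing} if some self-dual simple $\F_qG$-module has odd multiplicity as a composition factor of $V$.
\end{definition}

Equivalently, the class $[V]$ in the Grothendieck group is not of the form $y+y^*$. So a group containing an obstructing subgroup is obstructing, while a group preserving a Lagrangian is not. If $|G|$ is odd and $|V|$ is a square, the trivial module has even multiplicity, because the other self-dual simple modules have even dimension.

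\begin{lemma}\label{artin}
An obstructing group $G$ of odd order contains an obstructing cyclic subgroup of order prime to $q$.
\end{lemma}
\begin{proof}
By Artin's induction theorem, $|G|\,[V]$ is an integral combination of the classes $\Ind_C^G[V|_C]$ with $C$ cyclic. If no $C$ were obstructing, $|G|\,[V]$ would have the form $y+y^*$, which is impossible since $|G|$ is odd. Finally, the $q$-part of $C$ acts trivially on simple modules and can be discarded.
\end{proof}

\subsection{Pointed braided categories}\label{pointed}
Let $\C(V)$ be the pointed braided category attached to $(V,Q)$; see \cite{DGNO2,DMNO}. Its braided autoequivalences are classified by $O(V)$, and the tensor automorphisms of the identity form the group $\widehat V\cong V$. So the obstruction to lifting a homomorphism $G\to O(V)$ to an action on $\C(V)$ lies in $H^3(G,V)$, and the lifts form a torsor over $H^2(G,V)$.

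The connected \'etale algebras in $\C(V)$ are the algebras $R(L)=\bigoplus_{x\in L}x$ with $L$ isotropic. The automorphism group of $R(L)$ is $\widehat L$. For $G$-invariant $L$, the obstruction to making $R(L)$ an equivariant algebra lies in $H^2(G,\widehat L)$, and the equivariant structures form a torsor over $H^1(G,\widehat L)$.

For isotropic $L_1,L_2$ the space
\[
\Hom(R(L_1),R(L_2))\cong\Hom(\be,R(L_1)\ot R(L_2))
\]
is an algebra isomorphic to $k[L_1\cap L_2]$. Let $\Omega(L_1,L_2)$ be the set of its $|L_1\cap L_2|$ primitive idempotents. If both algebras are $K$-equivariant, this space is the permutation representation of $K$ on $\Omega(L_1,L_2)$.

\subsection{Extensions and cores}\label{cited}
We use the following results.
\begin{enumerate}
\item[(a)] \cite[Corollary 1.2, Theorem 1.3, Section 10]{ENO3}. Let $A$ be Abelian and $V=A\oplus\widehat A$, so that $\Z(\Vec_A)=\C(V)$. A homomorphism $\Gamma\to O(V)$ comes from a faithfully graded $\Gamma$-extension $\D$ of $\Vec_A$ provided $H^3(\Gamma,V)=H^4(\Gamma,k^\times)=0$. Indecomposable $\Vec_A$-module categories correspond to Lagrangians $L\subset V$. Tensoring with $\D_g$ sends $L$ to $gL$. The dual category corresponding to $L$ is pointed with group $V/L$.
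\item[(b)] \cite[Corollary 3.10]{GNN}. Such an extension $\D$ is group-theoretical if and only if $V$ has a $\Gamma$-invariant Lagrangian.
\item[(c)] \cite[Theorem 1.1]{Na2}, \cite[Sections 4.4 and 5]{DGNO2}. Let $\C$ be integral and weakly group-theoretical. Let $\B$ be the de-equivariantization of $\Z(\C)$ by a maximal Tannakian subcategory $\Rep(\Gamma)$. Then $\B=\bigoplus_{g\in\Gamma}\B_g$ is a faithfully graded braided $\Gamma$-crossed category and $\Z(\C)=\B^\Gamma$. Its trivial component, the \emph{core}, is $\C(V)$ for a $\Gamma$-anisotropic metric group $V$. One has $\FPdim(\C)=|\Gamma|\sqrt{|V|}$. If $V=0$, then $\C$ is group-theoretical \cite{DGNO1}.
\end{enumerate}

\subsection{Finite groups}\label{groups}
Let $\Gamma=G_1G_2$, and let $\pi$ be a set of primes. Assume that $\Gamma$ is solvable or $|\pi|=1$. Then there are Hall $\pi$-subgroups $H_i\subset G_i$ such that $H_1H_2$ is a Hall $\pi$-subgroup of $\Gamma$ \cite[Section 1.3]{AFG}. Comparing orders shows that $H_1\cap H_2$ is a Hall $\pi$-subgroup of $G_1\cap G_2$.

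By the classification of minimal simple groups \cite{FT,Th}, the order of a non-solvable group is divisible by $12$ or by $2^6\cdot5$.

\section{Hopf algebras and factorized groups acting on metric groups}\label{dict}

\subsection{From a factorization to a Hopf algebra}

\begin{proposition}\label{build}
Let $\Gamma=G_1G_2$, with $G_1\cap G_2=1$, act on a quadratic space $V$ over $\F_q$. Let $L_i$ be $G_i$-invariant Lagrangians with $L_1\cap L_2=0$. Assume that
\begin{enumerate}
\item[(i)] the action extends to a group $\widetilde\Gamma\supset\Gamma$ with $H^3(\widetilde\Gamma,V)=H^4(\widetilde\Gamma,k^\times)=0$;
\item[(ii)] $H^2(G_i,V/L_i)=0$ for $i=1,2$;
\item[(iii)] the restriction $H^3(\Gamma,k^\times)\to H^3(G_1,k^\times)\times H^3(G_2,k^\times)$ is onto;
\item[(iv)] $V$ has no $\Gamma$-invariant Lagrangian.
\end{enumerate}
Then there is a weakly group-theoretical, non group-theoretical semisimple Hopf algebra of dimension $|\Gamma||L_1|$.
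\end{proposition}
\begin{proof}
Identify $V$ with $A\oplus\widehat A$, where $A=L_2$ and $\widehat A=L_1$. The module categories corresponding to $L_1$ and $L_2$ are given by the algebras $a_1=\be$ and $a_2=k[A]$ in $\Vec_A$. By (i) there is a $\widetilde\Gamma$-extension of $\Vec_A$ inducing the given action. Let $\D$ be its part graded by $\Gamma$.

The category of $a_i$-bimodules in $\D$ is $\Gamma$-graded. Since $G_i$ preserves $L_i$, each component of degree $g\in G_i$ contains an invertible object. These components therefore form a pointed category whose group is an extension of $G_i$ by $V/L_i$. By (ii) the extension splits, which gives a graded subcategory $\Vec_{G_i}^{\omega_i}$. Multiplying the associativity constraint of $\D$ by $\alpha\in Z^3(\Gamma,k^\times)$ multiplies $\omega_i$ by $\alpha|_{G_i}$. By (iii) we may assume that both $\omega_i$ are trivial. The group algebra of $G_i$ then gives an indecomposable separable algebra $B_i=\bigoplus_{g\in G_i}B_{i,g}$ in $\D$. Here $B_{i,1}=a_i$, and each $B_{i,g}$ is an invertible $a_i$-bimodule.

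Let $Y=\bigoplus_{g\in\Gamma}Y_g$ be a $(B_1,B_2)$-bimodule in $\D$. The maps
\[
B_{1,g}\ot_{a_1}Y_1\ot_{a_2}B_{2,h}\to Y_{gh},\qquad g\in G_1,\ h\in G_2,
\]
are isomorphisms, and each element of $\Gamma$ is uniquely a product $gh$. So $Y\mapsto Y_1$ is an equivalence onto the category of $(a_1,a_2)$-bimodules in $\Vec_A$, which is $\Vec$.

Thus the fusion category of $B_1$-bimodules has a module category of rank one. It is therefore $\Rep(H)$ for a semisimple Hopf algebra $H$ of dimension $\FPdim(\D)=|\Gamma||A|$. It is Morita equivalent to the nilpotent category $\D$, which is not group-theoretical by (iv) and Section~\ref{cited}(b).
\end{proof}

\subsection{From a Hopf algebra to a factorization}
In the setting of Section~\ref{cited}(c), the crossed braiding makes each $R(L)$ a commutative algebra in $\Z(\B)$. So the category $\B_{R(L)}$ of $R(L)$-modules is a $\Gamma$-graded fusion category.

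\begin{proposition}\label{data}
Let $H$ be a weakly group-theoretical semisimple Hopf algebra, and let $\Gamma,\B,V$ be attached to $\Rep(H)$ as in Section~\textup{\ref{cited}(c)}. There are subgroups $G_i\subset\Gamma$ and $G_i$-invariant Lagrangians $L_i\subset V$, $i=1,2$, such that
\begin{enumerate}
\item[(i)] $R(L_i)$ is a $G_i$-equivariant algebra, and it is the trivial component of an algebra $\bigoplus_{g\in G_i}T_{i,g}$ in $\B_{R(L_i)}$ with all $T_{i,g}$ invertible;
\item[(ii)] $\Gamma=G_1G_2$, and $K=G_1\cap G_2$ acts transitively on $\Omega(L_1,L_2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n=\dim H$. The category $\Z(\Rep H)=\Rep(D(H))$ contains the connected \'etale algebras $A_1,A_2$ of dimension $n$ obtained by coinducing the trivial modules of $H$ and $H^*$ \cite[Lemma 3.5]{DMNO}. Since $A_1$ is free of rank one over $H^*$, we have $\dim\Hom(A_1,A_2)=1$.

Regard $A=A_i$ as a $\Gamma$-equivariant algebra in $\B$. The commutative semisimple algebra $\Hom_\B(\be,A)$ has one-dimensional invariants, so $\Gamma$ permutes its primitive idempotents transitively. These idempotents are central in $A$. Let $G$ be the stabilizer of one of them, $\epsilon$. Then $A=\Ind_G^\Gamma T$, where $T=\epsilon A$ is a connected separable $G$-equivariant algebra. Commutativity of $A$ gives $T_g\,\epsilon=g(\epsilon)\,T_g$, so $T_g=0$ for $g\notin G$. Also $T_1=R(L)$ for a $G$-invariant isotropic subgroup $L$.

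View $T$ as an algebra in $\B_{R(L)}$, where its trivial component is the unit object. If $Y\subset T_g$ is simple, then $\End_T(Y\ot T)=\Hom(Y^*\ot Y,T)=k$. Hence the natural map of $T$-modules $Y\ot T\to T$ is an isomorphism. It follows that $Y=T_g$ and that $Y$ is invertible. Taking dimensions in $\B$, we get
\[
|G|\sqrt{|V|}=\frac{n}{[\Gamma:G]}=\FPdim(T)\leq|G||L|.
\]
So $L$ is Lagrangian and $T_g\neq0$ for all $g\in G$. This proves (i).

By Mackey's formula, the components of degree $1$ contribute
\[
\bigoplus_{g\in G_1\backslash\Gamma/G_2}\Hom\bigl(R(L_1),\,gR(L_2)\bigr)^{G_1\cap gG_2g^{-1}}
\]
to $\Hom(A_1,A_2)$. Each summand is non-zero, and (ii) follows.
\end{proof}

\subsection{Cyclic actions in characteristic two}
The following lemma is needed only at the end of Section~\ref{bounds}.

\begin{lemma}\label{fixed}
Let a cyclic $2$-group $\langle\sigma\rangle$ act on $\C(V)$, where $V$ is a quadratic space over $\F_2$. Let $R(L_1),R(L_2)$ be equivariant algebras, where the $L_i$ are Lagrangians that are free $\F_2\langle\sigma\rangle$-modules. Then $\sigma$ has a fixed point in $\Omega(L_1,L_2)$.
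\end{lemma}
\begin{proof}
Let $m$ be the order of $\sigma$, and let $\Nm=1+\sigma+\dots+\sigma^{m-1}$. We may take the category and the action to be strict \cite{Ga2}. Consider the group of isomorphism classes of pairs $(Y,u)$, where $Y$ is invertible and $u:\sigma Y\to Y$ is an isomorphism. It contains $k^\times$ as a central subgroup. For invertible $y$ put $y_j=\sigma^jy$. Let $\rho(y)$ be the class of $y_0\ot\dots\ot y_{m-1}$ equipped with the braiding
\[
u_y:(y_1\ot\dots\ot y_{m-1})\ot y_0\to y_0\ot(y_1\ot\dots\ot y_{m-1}).
\]
A pair is isomorphic to its image under $\sigma$, so $\rho(\sigma y)=\rho(y)$.

Let $s$ be the positive shuffle $\bigotimes_j(y_j\ot z_j)\to(\bigotimes_jy_j)\ot(\bigotimes_jz_j)$. The positive braids $s\circ u_{y\ot z}$ and $(u_y\ot u_z)\circ\sigma(s)$ have the same crossing numbers, with one exception: for $j\neq0$, the strand $z_0$ crosses $y_j$ twice in the first braid and not at all in the second. On invertible objects a pure braid acts through its linking numbers. Hence
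\[
\rho(y+z)=\langle z,\Nm y-y\rangle\,\rho(y)\rho(z).
\]
With $Q$ written multiplicatively, $\rho'(y)=Q(y)\rho(y)$ satisfies
\[
\rho'(y+z)=\langle z,\Nm y\rangle\,\rho'(y)\rho'(z).
\]
Therefore $\rho'(y+\sigma z)=\rho'(y+z)$. The module $V$ is free, so $\ker\Nm=(\sigma-1)V$. Thus $\rho'(y)$ depends only on $\Nm y$.

Let $x\in L_1\cap L_2$ be fixed by $\sigma$. By freeness, $x=\Nm y^{(i)}$ with $y^{(i)}\in L_i$. Multiplication identifies $\bigotimes_j\sigma^jy^{(i)}$ with the component $x$ of $R(L_i)$. Since $R(L_i)$ is commutative, this identifies $u_{y^{(i)}}$ with the equivariant structure. So the component has class $\rho(y^{(i)})=\rho'(y^{(i)})$, which does not depend on $i$. Hence $\sigma$ acts trivially on the corresponding line in $\Hom(R(L_1),R(L_2))$. The trace of $\sigma$ on this permutation representation is thus $|(L_1\cap L_2)^\sigma|>0$.
\end{proof}

\section{Construction of four series of Hopf algebras}\label{construction}

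Fusion subcategories of a group-theoretical category are group-theoretical \cite[Proposition 8.44]{ENO1}. By tensoring with group algebras, it is therefore enough to realize the numbers (A)--(D) themselves. The case $p=2$ of (A) is \cite{Ni}, and it also covers (C) and (D) when $q=2$ and $p=r$. In the other cases we apply Proposition~\ref{build}. Note that $H^4(G,k^\times)=0$ if all Sylow subgroups of $G$ are cyclic.

\subsection{Dihedral groups: the series (A) and (B)}
Put $m=p$ in case (A), and put $m=pr$ and $q=2$ in case (B). Let $f=o_m(q)$, and let $\zeta\in\F_{q^f}$ have order $m$. Set $W=\F_{q^f}\oplus W_0$, where $\dim W_0=e-f\in\{1,2\}$ in case (A) and $W_0=0$ in case (B). Then $\dim W$ is even. Give $W$ the symmetric bilinear form
\[
\beta=\Tr_{\F_{q^f}/\F_q}(cxy)\oplus\beta_0,
\]
where $c\neq0$ and $\beta_0$ is anisotropic.

There is a linear map $T:W\to W$ with $T^2=1$ and $\beta(x,Tx)=0$ for all $x$. For odd $q$, choose $c$ so that $\beta$ is hyperbolic; this is possible because $c$ multiplies the discriminant by its norm. Then let $T$ act by $1$ and $-1$ on two complementary Lagrangians. For $q=2$ the form $\beta$ is not alternating, so it has an orthonormal basis. Let $T$ interchange the basis vectors in pairs.

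Let $V=W\oplus W$ with $Q(x,y)=\beta(x,y)$. Let $z$ act on $W$ by $\zeta$ on $\F_{q^f}$ and trivially on $W_0$. The isometries
\[
g(x,y)=(zx,z^{-1}y),\qquad\sigma(x,y)=(y,x)
\]
generate a dihedral group $\Gamma$ of order $2m$. Put
\[
G_1=\langle g\rangle,\quad L_1=W\oplus0,\qquad G_2=\langle\sigma\rangle,\quad L_2=\{(x,Tx)\mid x\in W\}.
\]
Then $L_i$ is a $G_i$-invariant Lagrangian, and $L_1\cap L_2=0$.

The module $V$ is induced from the $q'$-group $G_1$, so it is projective, and (i) holds with $\widetilde\Gamma=\Gamma$. Condition (ii) follows from coprimality, except when $q=2$ and $i=2$. In that case $V/L_2\cong L_2^*$ is a free module. Condition (iii) holds because inversion acts trivially on $H^3(\bZ/m,k^\times)$.

We check (iv). In case (A), an invariant Lagrangian would give a $\sigma$-invariant Lagrangian in $V^g=W_0\oplus W_0$. If $\dim W_0=1$, then $\sigma$ interchanges the only two Lagrangians. If $\dim W_0=2$, then $q$ is odd and both eigenspaces of $\sigma$ in $V^g$ are anisotropic. In case (B), $-1$ is not a power of $2$ modulo $m$. So the two copies of $W$ are non-isomorphic simple $G_1$-modules, and $V$ is a simple $\Gamma$-module.

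The resulting dimension $2m|W|$ is the number (A), respectively (B).

\subsection{Abelian groups: the series (C) and (D)}
Let $\Gamma=G_1\times G_2$, where $G_1=\langle g_1\rangle$ has order $p$ and $G_2=\langle g_2\rangle$ has order $r$. Let $F=\F_{q^{2\ell}}$, and let $\zeta,\zeta'\in F$ have orders $p,r$. The subfields $E=\F_q(\zeta)$ and $E'=\F_q(\zeta')$ have odd index in $F$, and $\zeta\bar\zeta=\zeta'\bar\zeta'=1$.

Conditions (ii) and (iii) are automatic. For $p\neq r$, condition (i) holds with $\widetilde\Gamma=\Gamma$. For $p=r$, recall that $q$ is odd. In both constructions below, the conjugation $x\mapsto\bar x$ in all coordinates extends the action to $\widetilde\Gamma=\Gamma\rtimes\bZ/2$, where $\bZ/2$ acts by inversion. By the K\"unneth formula, inversion acts by $-1$ on
\[
H^4(\Gamma,k^\times)=H^5(\Gamma,\bZ)=\operatorname{Tor}(H^2,H^4)\oplus\operatorname{Tor}(H^4,H^2),\qquad H^j=H^j(\bZ/p,\bZ).
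\]
Hence $H^4(\widetilde\Gamma,k^\times)=0$, and (i) holds. It remains to find $V,L_1,L_2$ satisfying (iv).

\smallskip
\emph{The series} (D). Here $F=E'$. Let $\phi$ generate the odd part of $\Gal(F/\F_q)$. Since $d$ is not a power of $2$, we have $\phi(\zeta)\neq\zeta$. Conjugation is non-trivial on $F^\phi$, so there is $\mu=w/\bar w$ with $N_{F/F^\phi}(\mu)\neq1$. Put $V=F\oplus F$ with $Q(x,y)=Q_F(x)-Q_F(y)$, and set
\begin{align*}
g_1(x,y)&=(\zeta x,\phi(\zeta)y),& L_1&=\{(x,\mu\phi(x))\mid x\in F\},\\
g_2(x,y)&=(\zeta'x,\zeta'y),& L_2&=\{(x,x)\mid x\in F\}.
\end{align*}
A non-zero solution of $x=\mu\phi(x)$ would force $N_{F/F^\phi}(\mu)=1$, so $L_1\cap L_2=0$. The two summands of $V$ are non-isomorphic simple $\Gamma$-modules, and neither is isotropic. This gives (iv).

\smallskip
\emph{The series} (C). We first record a general position statement.

\begin{lemma}\label{avoid}
Let $F=\F_{q^{2\ell}}$ carry the form $Q_F$, and let $E$ be either a subfield of odd index or $\F_q$. Every isotropic $\F_q$-subspace $J_0$ meets some maximal isotropic $E$-subspace trivially.
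\end{lemma}
\begin{proof}
Put $E^+=\F_q$ if $E=\F_q$, and let $|E^+|=q^\delta$. A vector $x\neq0$ spans an isotropic $E$-line if and only if $\Tr_{F^+/E^+}(x\bar x)=0$. There are $(q^\ell+1)(q^{\ell-\delta}-1)$ such vectors, and by Witt's theorem the $E$-linear isometries permute them transitively. A maximal isotropic $E$-subspace contains $q^{\ell-\delta}-1$ of them. So the average number of non-zero vectors that it shares with $J_0$ is at most $|J_0|/(q^\ell+1)<1$.
\end{proof}

Let $V=F\oplus E\oplus E'\oplus\F_{q^2}$ with the form $Q_F(x)-Q_E(y)-Q_{E'}(z)+Q_{\F_{q^2}}(w)$ and the action
\[
g_1(x,y,z,w)=(\zeta x,\zeta y,z,w),\qquad g_2(x,y,z,w)=(\zeta'x,y,\zeta'z,w).
\]
Since $V^\Gamma=\F_{q^2}$ is anisotropic, (iv) holds.

By Lemma~\ref{avoid}, choose a maximal isotropic $E$-subspace $I\subset F$ and a maximal isotropic $E'$-subspace $I'\subset F$ with $I\cap I'=0$. There are surjections $\beta:I^\perp\to E$ and $\beta':I'^\perp\to E'$, with kernels $I$ and $I'$, which preserve the forms and are linear over $E$ and $E'$ respectively. Put
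\[
\Lambda=\{(\beta x,\beta'x)\mid x\in I^\perp\cap I'^\perp\}\subset E\oplus E'.
\]
For $(y,z)\in\Lambda$ we have $Q_E(y)=Q_{E'}(z)$.

We apply Lemma~\ref{avoid} twice more. First choose a maximal isotropic $\F_q$-subspace $J\subset E$ meeting $\{y\mid(y,0)\in\Lambda\}$ trivially. Then choose one, $J'\subset E'$, meeting $\{z\mid(y,z)\in\Lambda\text{ for some }y\in J\}$ trivially. Thus $\Lambda\cap(J\oplus J')=0$.

Take form-preserving surjections $\alpha:J^\perp\to\F_{q^2}$ and $\alpha':J'^\perp\to\F_{q^2}$ with kernels $J$ and $J'$. The pairs $(\alpha y,\alpha'z)$ with $(y,z)\in\Lambda\cap(J^\perp\oplus J'^\perp)$ form the graph of a partial isometry of the anisotropic plane $\F_{q^2}$. Fix $\mu\in\F_{q^2}$ with $\mu\bar\mu=1$ and $\mu\neq1$. By Witt's theorem we can change $\alpha'$ by an isometry so that $\alpha'z=\mu\,\alpha y$ for all these pairs. Now set
\begin{align*}
L_1&=\{(x,\beta x,z,\alpha'z)\mid x\in I^\perp,\ z\in J'^\perp\},\\
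L_2&=\{(x,y,\beta'x,\alpha y)\mid x\in I'^\perp,\ y\in J^\perp\}.
\end{align*}
Each $L_i$ is a $G_i$-invariant Lagrangian of dimension $\ell+d+d'+1$. If $(x,y,z,w)$ lies in both, then $w=\mu w$, so $w=0$. Then $(y,z)\in\Lambda\cap(J\oplus J')=0$, and so $x\in I\cap I'=0$.

This proves the ``if'' part of Theorem~\ref{main}.

\section{Exclusion of all other dimensions}\label{bounds}

Let $H$ be weakly group-theoretical but not group-theoretical, and suppose that $n=\dim H$ is divisible by none of the numbers (A)--(D). We will reach a contradiction.

Take the data of Proposition~\ref{data}, writing $\widetilde V\neq0$ for the metric group. Fix a prime $q$ dividing $|\widetilde V|$. From now on $V,L_1,L_2$ denote the $q$-primary components, and $|V|=q^{2t}$. Thus $V$ is $\Gamma$-anisotropic, $K$ is transitive on $\Omega(L_1,L_2)$, and
\[
|\Gamma|\,q^t\text{ divides }n,\qquad v_q(n)=t+v_q(|\Gamma|).
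\]

A metric group of order $q^2$ has at most two Lagrangians. If $t=1$, each $G_i$ fixes one of them and hence all of them, and then so does $\Gamma$. Therefore $t\geq2$. By the case $p=2$ of (A), we conclude:
\begin{itemize}
\item if $q$ is odd, then $4\nmid n$;
\item if $q=2$, then the odd part of $n$ is square-free and $\widetilde V=V$.
\end{itemize}

\subsection{Existence of an obstructing cyclic subgroup}

\begin{proposition}\label{exists}
The group $\Gamma$ has an obstructing cyclic subgroup of odd order prime to $q$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{artin}, no subgroup of odd order is obstructing.

\smallskip
\emph{The case $q=2$.} By Lemma~\ref{aniso}, $V$ has a self-dual composition factor of multiplicity one. So $\Gamma$ is obstructing, and $|\Gamma|$ is even. The trace functions of the simple $\F_2\Gamma$-modules are linearly independent. Hence the sum of the traces on the composition factors of $V$ is non-zero at some $g$, which we may replace by its odd part. So some simple $\langle g\rangle$-module $W$ has odd multiplicity in $V$. By assumption $W\not\cong W^*$, and $W^*$ also occurs.

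Let $m$ be the order of $g$ on $W$. Then $t\geq\dim W=o_m(2)$, the number $2^{t+1}m$ divides $n$, and $-1$ is not a power of $2$ modulo $m$. Since (B) does not divide $n$, the numbers $v_2(o_p(2))$ for primes $p\mid m$ are all equal. They must then be zero. Since (A) does not divide $n$, it follows that $t=\dim W$ is odd and $v_2(|\Gamma|)=1$.

Thus $V=W\oplus W^*$ is a hyperbolic space, and the Lagrangians $W,W^*$ lie in different families. By Lemma~\ref{aniso}, $V$ is simple over $\Gamma$. It is not simple over the subgroup $\Gamma_0$ of index $2$, because $\Gamma_0$ is not obstructing. So $\Gamma$ interchanges $W$ and $W^*$. This is impossible, as each $G_i$ preserves the two families.

\smallskip
\emph{The case of odd $q$.} Now $\Gamma$ has a normal subgroup $\Gamma_0$ of odd order and index at most $2$. Let $X$ be a maximal $\Gamma_0$-invariant isotropic subspace. By Lemma~\ref{aniso}, $\Gamma_0$ acts trivially on $X^\perp/X$, so $X$ is Lagrangian. Hence $\Gamma\neq\Gamma_0$, and some $G_i$ contains an involution $\sigma$. The subspace $X\cap\sigma X$ is $\Gamma$-invariant, so $V=X\oplus\sigma X$. The eigenspaces of $\sigma$ have dimension $t$, and they have Lagrangians because $\sigma$ preserves $L_i$. So $t=2d$ is even.

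For the rest of this proof replace $\Gamma$ by its image in $O(V)$. Then $\Gamma_0\neq1$, and $\Gamma_0$ acts faithfully on $X$ because $\sigma X\cong X^*$. Each prime $s\neq q$ dividing $|\Gamma_0|$ has $o_s(q)\leq t$. In fact $o_s(q)=t$, since (A) does not divide $n$.

Let $N\subset\Gamma_0$ be a minimal normal subgroup of $\Gamma$. It is an elementary Abelian $p$-group, and $p\neq q$ because $V$ is faithful and semisimple. So $X$ is a simple self-dual $N$-module, and $N$ is cyclic. It generates a field $F\cong\F_{q^{2d}}$ in $\End(V)$, over which $V$ is a Hermitian plane.

The centralizer $C$ of $N$ in $\Gamma_0$ acts on $X$ by scalars $\lambda\in F^\times$. No prime divisor of $|C|$ divides $q^d-1$, so $\lambda\bar\lambda=1$. On $\sigma X$ the same element then acts by $\bar\lambda^{-1}=\lambda$. Thus $C$ consists of scalars.

If $\sigma$ were $F$-linear, its eigenspaces would be isometric to $(F,Q_F)$, which has no Lagrangian. So $\sigma$ is conjugate-linear, and $V^\sigma$ is a quadratic plane over $F^+$ spanning $V$. An anisotropic plane over $F^+$ again gives $(F,Q_F)$, so $V^\sigma$ has exactly two isotropic $F^+$-lines. Their $F$-spans are the only Lagrangians invariant under $\langle C,\sigma\rangle$. The group $\Gamma/C$ embeds in the Abelian group $\operatorname{Aut}(N)$, so $\langle C,\sigma\rangle$ is normal of odd index. Hence $\Gamma$ fixes both Lagrangians, a contradiction.
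\end{proof}

\subsection{Reduction to a borderline case}
For a cyclic group $C$, let $C_s$ denote its Sylow $s$-subgroup.

\begin{proposition}\label{reduce}
There are odd primes $p,r\neq q$, possibly equal, with $o_p(q)=2d$ and $o_r(q)=2d'$, such that $pr$ divides $|\Gamma|$ and
\begin{enumerate}
\item[(i)] $d$ is a power of $2$, $d'/d$ is an odd integer, and $2d'\leq t\leq v_q(n)\leq2d'+d$;
\item[(ii)] $\Gamma$ has an obstructing cyclic $\{p,r\}$-subgroup $C$;
\item[(iii)] if $d<d'$, then $[V,C_p]=[V,C_r]$, and this group has order $q^{4d'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $C$ as in Proposition~\ref{exists}, of minimal order.

Suppose first that $C$ is a $p$-group. It has a non-trivial self-dual simple module, so $o_p(q)=2d$ is even. Take $r=p$. There is a Sylow $p$-subgroup $P=P_1P_2$ with $P_i\subset G_i$. It is obstructing, so it differs from both $P_i$, and hence $p^2$ divides $|\Gamma|$. Some $P_i$ acts non-trivially on $V$, hence on $L_i$, so $t\geq2d$. Now (i) holds because (C) and (D) do not divide $n$.

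Suppose next that $C$ is not of prime power order. There is a self-dual simple $C$-module $U$ of odd multiplicity on which two different Sylow subgroups $C_p,C_r$ act non-trivially. Indeed, otherwise any self-dual simple module of odd multiplicity would retain odd multiplicity over the one Sylow subgroup acting non-trivially on it, contrary to minimality. Since $U$ is self-dual, $o_p(q)=2d$ and $o_r(q)=2d'$ with $v_2(d)=v_2(d')$. Also $\dim U$ is an odd multiple of $2\ell$, where $\ell=\operatorname{lcm}(d,d')$. We may assume $d\leq d'$.

Write $V=V_{11}\oplus V_{10}\oplus V_{01}\oplus V_{00}$, where
\[
V_{11}\oplus V_{10}=[V,C_p],\qquad V_{11}\oplus V_{01}=[V,C_r],\qquad V_{00}=V^{C_pC_r}.
\]
Counting orbits gives
\[
|V_{11}|=q^{2\ell\kappa},\qquad|V_{10}|=q^{2d\kappa'},\qquad|V_{01}|=q^{2d'\kappa''},\qquad\kappa\geq1.
\]
All simple modules of $C_p$ and $C_r$ are self-dual, and neither group is obstructing. So they all have even multiplicity, whence $\kappa\equiv\kappa'\equiv\kappa''\pmod2$. By (C) we have $t\leq\ell+d+d'$.

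If $\kappa$ is odd, then $\tau(V_{00})<0$ by Lemma~\ref{gauss}. So $V_{00}\neq0$ and $t\geq\ell+d+d'+1$, which is impossible. Thus $\kappa,\kappa',\kappa''$ are even. The bound on $t$ now forces $\kappa=2$, $\kappa'=\kappa''=0$, and $\ell=d'$. By (D), $d$ is a power of $2$, and by (C), $v_q(n)\leq2d'+d$. This proves (i) and (iii).

The $C$-module $V_{11}$ has two composition factors $U\not\cong U'$, each of dimension $2d'$. They are simple over $C_r$, and isomorphic over $C_r$ since $C_r$ is not obstructing. So they are lines over the field generated by $C_r$, on which $C$ acts by two different characters. These characters differ on some $C_s$ with $s\neq r$, and then $C_rC_s$ is obstructing. By minimality $C=C_rC_s$, so $s=p$. This proves (ii).
\end{proof}

By (i) we have $v_q(|\Gamma|)\leq d$. We claim that $\Gamma$ is solvable. For odd $q$ this holds because $4\nmid|\Gamma|$. Let $q=2$, and suppose that $\Gamma$ is not solvable. By Section~\ref{groups}, either $d\geq2$ and $s=3$ divides $|\Gamma|$, or $d\geq8$ and $s=5$ does. In both cases $o_s(2)$ is a proper divisor of $2d$. Then $2^{2d+1}sp$ is a number of type (B) dividing $n$, a contradiction.

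Using Section~\ref{groups}, \emph{we now replace $\Gamma,G_1,G_2,K$ by Hall $\{p,r,q\}$-subgroups}, keeping $\Gamma=G_1G_2$ and $K=G_1\cap G_2$. The new $\Gamma$ contains a conjugate of $C$, which we again call $C$. The new $K$ is still transitive on $\Omega(L_1,L_2)$, since this set has $q$-power cardinality. Anisotropy of $V$ will not be used again.

Neither $p$ nor $r$ divides $|GL_d(\F_q)|$. So an element of order prime to $q$ centralizes every $q$-subgroup that it normalizes. By Frobenius' theorem, $\Gamma$ has a normal $q$-complement $S$. Put $S_i=S\cap G_i$. Then $S=S_1S_2$, the group $S$ is obstructing, and the $S_i$ are not.

\begin{lemma}\label{shape}
The group $V'=[V,S]$ is the orthogonal sum of two non-isomorphic simple $\F_qS$-modules $U,U'$ of dimension $2d'$, and $S$ acts on it through an Abelian group. After renumbering if necessary, $S_1$ and $S_2$ generate subfields $E$ and $F$ of $\End(V')$, of degrees $2d$ and $2d'$ over $\F_q$.
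\end{lemma}
\begin{proof}
Let $d<d'$. Then $t\geq2d'\geq6d$. So $p^2\nmid n$ by (C) and $r^2\nmid n$ by (D), applied to the pairs $(p,p)$ and $(r,r)$. Hence $S=C$, and $S_1,S_2$ are $C_p,C_r$ in some order. By Proposition~\ref{reduce}(iii), $V'$ has two composition factors, each of dimension $2d'$. Over $S_i$ each of them is an odd multiple of a simple module.

Let $d=d'$. Then $t\leq3d$, so by Lemma~\ref{gauss} we have $|V'|=q^{2d\kappa}$ with $1\leq\kappa\leq3$. If $\kappa=3$, then $V=V'$ and $\tau(V)<0$, which is false. So $V'$ has one or two composition factors, each of dimension $2d$. Since $2d$ is a power of $2$, their absolutely simple constituents have dimension one. Thus $S$ acts on each factor through a cyclic group, and each factor is trivial or simple over $S_i$. If there were only one factor, both $S_i$ would act trivially, as they are not obstructing. So there are two.

In both cases the two factors are non-isomorphic, because $S$ is obstructing. Hence $V'$ is their orthogonal sum. Since $S_i$ is not obstructing, the two factors are multiples of the same simple $S_i$-module. This module is non-trivial, for otherwise $S_{3-i}$ would have the same image as $S$ and would be obstructing. The last assertion follows.
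\end{proof}

\subsection{The borderline case}
Since $[V,S_i]=V'$, the subgroup $L_i'=L_i\cap V'$ is a $G_i$-invariant Lagrangian of $V'$. The space $\Hom(R(L_1'),R(L_2'))$ is a subrepresentation of $\Hom(R(L_1),R(L_2))$. So $K$ is transitive on $\Omega=\Omega(L_1',L_2')$.

The modules $U$ and $U'$ are lines over $F$, and $E$ acts on them through embeddings $j,j':E\to F$. We have $j'=j\phi$ for some $\phi\in\Gal(E/\F_q)$, and $\phi\neq1$ because $U\not\cong U'$. As $\Gal(E/\F_q)$ is a cyclic $2$-group, the field $E_0=E^\phi$ lies in $E^+$. It acts on $V'$ through $j(E_0)\subset F^+$, so both $L_i'$ are $E_0$-subspaces.

\begin{lemma}\label{parity}
The dimension of $L_1'\cap L_2'$ over $E_0$ is odd.
\end{lemma}
\begin{proof}
Identify $V'$ with $F\oplus F$ so that $Q(x,y)=Q_F(x)-Q_F(y)$ and $L_2'$ is the diagonal. Choose a generator $\psi$ of $\Gal(F/j(E_0))$ with $\psi j=j'$, and put $L_3=\{(x,\psi x)\mid x\in F\}$. Then $L_1',L_2',L_3$ are Lagrangians of the quadratic form $\Tr_{F^+/j(E_0)}(x\bar x-y\bar y)$ over $E_0$.

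The subspaces $L_1'$ and $L_3$ are $E$-subspaces. So they and their intersection have even dimension over $E_0$, and they lie in the same family. The intersection $L_2'\cap L_3$ has dimension one over $E_0$, so $L_2'$ lies in the other family.
\end{proof}

In particular $|\Omega|>1$. The normal $q'$-subgroups $S\subset\Gamma$ and $S_i\subset G_i$ have no non-zero fixed vectors in $V'$. Hence $H^*(\Gamma,V')=0$ and $H^*(G_i,\widehat{L_i'})=0$, and the same holds for the images of these groups in $O(V')$. By Section~\ref{pointed}, the action of $\Gamma$ on $\C(V')$ and the equivariant structures on the $R(L_i')$ are unique up to isomorphism. In particular, they are inflated from these images.

\smallskip
\emph{The case of odd $q$.} We may realize $\C(V')$ as $\Vec_{V'}$, with trivial associativity constraint and braiding $\langle x,y\rangle^{1/2}$. The group $O(V')$ acts strictly on this category, and $R(L_i')=k[L_i']$ is equivariant by permutation of its basis. By uniqueness, $\Hom(R(L_1'),R(L_2'))$ is the permutation representation of $K$ on the set $L_1'\cap L_2'\neq0$. This set has at least two orbits, so the invariants have dimension at least two. This contradicts transitivity on $\Omega$.

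\smallskip
\emph{The case $q=2$.} Here $p\neq r$, the group $S$ is cyclic of order $pr$, and $K$ is a $2$-group. The group $K$ normalizes $E$ and $F$ and permutes $U,U'$. Let $K_0$ be the stabilizer of $U$ in $K$, and let $\overline K_0$ be its image in $O(V')$.

A $2$-element acting $F$-linearly on both lines is trivial. So $\overline K_0$ embeds in $\Gal(F/\F_2)$, and it is cyclic. It also embeds in $\Gal(E/\F_2)$, because $[F:j(E)]$ is odd. By Galois descent, both $L_i'$ are free $\F_2\overline K_0$-modules. By Lemma~\ref{fixed}, $K_0$ has a fixed point in $\Omega$. Therefore $|\Omega|=[K:K_0]=2$, and $E_0=\F_2$.

An element of $K\setminus K_0$ induces automorphisms $\gamma_E,\gamma_F$ of $E,F$ satisfying
\begin{equation}\label{swap}
\gamma_Fj=j'\gamma_E,\qquad\gamma_Fj'=j\gamma_E.
\end{equation}
Since $j'=j\phi$, this gives $\phi^2=1$. As $E^\phi=\F_2$, we get $d=1$. Proposition~\ref{reduce}(i) now shows that $K=\langle\sigma\rangle$ has order $2$ and that $\widetilde V=V=V'$. Apply \eqref{swap} to $\sigma$. Since $[F:j(E)]$ is odd, exactly one of $\gamma_E,\gamma_F$ is trivial. So $\sigma$ centralizes one of the groups $S_i$ and inverts the other.

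We finish by comparing Frobenius--Schur indicators. Let
\[
\mathcal F_i=(\B_1\oplus\B_\sigma)_{R(L_i)}.
\]
This is the category of modules over the Lagrangian algebra $\Ind_1^KR(L_i)$ in the non-degenerate category $(\B_1\oplus\B_\sigma)^K$. So $\mathcal F_1$ and $\mathcal F_2$ have the same center \cite[Corollary 3.30]{DMNO}. Likewise, their trivial components have the same center $\C(V)$. For an integral fusion category $\mathcal F$ with its positive spherical structure, \cite[Theorem 4.1]{NS} gives
\[
\sum_{Y\in\operatorname{Irr}\mathcal F}\dim(Y)\,\nu_2(Y)=\frac1{\dim\mathcal F}\sum_{X\in\operatorname{Irr}\Z(\mathcal F)}\dim(X)^2\theta_X^2.
\]
Hence the sum $\nu$ of $\dim(Y)\nu_2(Y)$ over the simple objects of degree $\sigma$ in $\mathcal F_i$ is the same for $i=1,2$.

By Proposition~\ref{data}(i), the part of $\B_{R(L_i)}$ graded by $G_i$ is pointed with group $(V/L_i)\rtimes G_i$, and its associativity constraint is trivial on $G_i$. Thus $\nu$ is the sum of $\nu_2$ over the coset $(V/L_i)\sigma$. The function $\nu_2$ is invariant under conjugation. It equals $\pm1$ on the involutions of this coset and $0$ on its other elements, and $\nu_2(\sigma)=1$.

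First choose $i$ so that $\sigma$ inverts $S_i$. Then $V/L_i$ is a free $\F_2K$-module of dimension $2d'$. So the coset contains exactly $2^{d'}$ involutions, all conjugate to $\sigma$, and $\nu=2^{d'}$.

Now choose $i$ so that $\sigma$ centralizes $S_i$, and let $s=|S_i|\in\{p,r\}$. Then $S_i$ acts on the coset by conjugation, and $\sigma$ is its only fixed point. So $\nu\equiv1\pmod s$.

But $2^{d'}\equiv-1$ modulo both $p$ and $r$. This contradiction completes the proof of Theorem~\ref{main}.\qed

\end{document}
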